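\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{On the Ozsv\'ath--Szab\'o genus bound in indefinite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed, simply connected $4$-manifold with $b_+(X)>1$ and a non-zero Seiberg--Witten invariant. We prove that the Ozsv\'ath--Szab\'o genus bound in terms of the $\tau$-invariant holds for surfaces in $X\setminus B^4$, up to an additive constant, on every finitely generated subgroup of the concordance group. There is no positivity assumption on the knots and no congruence condition on $b_+(X)$ or on the Seiberg--Witten invariant. In particular, $\tau(K)$ is a lower bound for the stable $H$-slice genus in $X$ of every knot $K$. We also prove a slice-Bennequin inequality, with error linear in the number of strands, whenever the equivariant Bauer--Furuta invariant is non-zero. It implies that the Milnor conjecture holds asymptotically in all such $4$-manifolds.
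\end{abstract}

\maketitle

\section{Introduction}

The genus of a surface which bounds a knot in a punctured $4$-manifold is constrained both by the knot and by the smooth structure of the $4$-manifold. For definite intersection forms, Floer homology gives strong constraints. The indefinite case is far less well understood, and is the subject of \cite{mmp,imt,bar,ikt,nq}.

Let $X$ be a closed, oriented, smooth $4$-manifold and write $X_0$ for the complement of an open ball. For a knot $K\subset S^3=\partial X_0$ and a class $a\in H_2(X;\Z)$, let $g_4(K,X,a)$ be the least genus of a connected surface in $X_0$ with boundary $K$ and homology class $a$. The {\em $H$-slice genus} is $g_H(K,X)=g_4(K,X,0)$. It is at most the slice genus $g_4(K)$. The model for all results in this subject is the following.

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{os1}]\label{thm:os}
Suppose that $X$ is negative definite, $b_1(X)=0$ and $\s$ is a spin$^c$-structure with $c_1(\s)^2=-b_2(X)$. Then every connected surface $\Sigma\subset X_0$ bounding a knot $K$ satisfies
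\begin{equation}\label{equ:os}
2g(\Sigma)\ge [\Sigma]^2+|\langle[\Sigma],c_1(\s)\rangle|+2\tau(K).
\end{equation}
\end{theorem}

One would like to have such an inequality for indefinite $X$, with $\s$ a basic class. Hedden and Raoux \cite{hera} extended (\ref{equ:os}) to cobordisms which induce a non-zero map on $\widehat{HF}$, but a punctured closed manifold with $b_+>0$ induces the zero map. Manolescu, Marengon and Piccirillo \cite{mmp} proved an inequality in which the knot contributes $-2\nu^+(\overline K)$, a term which is never positive. Baraglia \cite{bar} proved (\ref{equ:os}) when $K$ is quasipositive, $b_1(X)=0$, $b_+(X)=3\;({\rm mod}\;4)$ and the Seiberg--Witten invariant $SW(X,\s)$ is odd. Related inequalities of Thurston--Bennequin type are due to Iida--Mukherjee--Taniguchi \cite{imt}, Iida--Konno--Taniguchi \cite{ikt} and Nakamura--Qin \cite{nq}.

The results of \cite{bar,imt,ikt,nq} share two limitations. They see the knot only through quasipositivity or the classical invariants of its Legendrian and transverse representatives. They also need the {\em non-equivariant} Bauer--Furuta invariant to be non-zero. For a zero-dimensional moduli space this is equivalent to Baraglia's two congruence conditions \cite[Proposition 4.4]{b2}. Our main theorem removes both limitations for simply connected $X$, at the price of a bounded error.

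\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated subgroup of the smooth concordance group. There are positive integers $n$ and $\lambda$, depending only on $G$, with the following property. Let $X$ be a closed, simply connected $4$-manifold with $b_+(X)>1$, let $\s$ be a spin$^c$-structure with $SW(X,\s)\neq0$ and let $p$ be any prime which does not divide
\[
\lambda\cdot SW(X,\s)\cdot\frac{b_+(X)-1}{2}.
\]
Then for every knot $K$ whose class lies in $G$ and every connected surface $\Sigma\subset X_0$ bounding $K$,
\[
2g(\Sigma)\ge[\Sigma]^2+|\langle[\Sigma],c_1(\s)\rangle|+2\tau(K)-2(p-2)n.
\]
\end{theorem}

Write $mK$ for the connected sum of $m$ copies of $K$. When $G$ is cyclic the theorem gives:

\begin{corollary}\label{cor:stable}
Let $X$ be as in Theorem \ref{thm:main} and let $K$ be any knot. There is a constant $C$ such that $g_H(mK,X)\ge m\tau(K)-C$ for all $m\ge1$. If $\tau(K)=g_4(K)$, then for every $a\in H_2(X;\Z)$,
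\[
g_4(mK,X,a)=m\,g_4(K)+O(1).
\]
\end{corollary}

The upper bound in the last formula is obtained by tubing a fixed closed surface of class $a$ to a surface in a collar of $\partial X_0$.

Theorem \ref{thm:main} rests on an inequality for closed braids, whose constant is read off from the circle-equivariant Bauer--Furuta invariant \cite{bf}. This invariant is a stable equivariant map
\[
BF(X,\s)\colon S^{k\CC}\to S^{b_+(X)},\qquad k=\frac{c_1(\s)^2-\sigma(X)}{8}.
\]
Define the {\em depth} $\rho(X,\s)$ to be the supremum of the integers $j\ge0$ such that $BF(X,\s)$ extends over $S^{(k+j)\CC}$. For $\beta$ in the braid group $B_n$, let $\hat\beta$ be its closure and $w(\beta)$ its exponent sum.

\begin{theorem}\label{thm:braid}
Let $X$ be a closed, simply connected $4$-manifold with a spin$^c$-structure $\s$ and set $\rho=\rho(X,\s)$. For every $\beta\in B_n$ and every connected surface $\Sigma\subset X_0$ bounding $\hat\beta$,
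\[
-\chi(\Sigma)\ge[\Sigma]^2+|\langle[\Sigma],c_1(\s)\rangle|+w(\beta)-(2\rho+1)n.
\]
Moreover, if $b_+(X)>1$, then:
\begin{itemize}
\item[(1)] $\rho=0$ if and only if the non-equivariant Bauer--Furuta invariant is non-zero,
\item[(2)] $\rho\le p-2$ for every prime $p$ not dividing $SW(X,\s)(b_+(X)-1)/2$,
\item[(3)] $\rho$ is finite whenever $BF(X,\s)\neq0$.
\end{itemize}
\end{theorem}

For simply connected $X$, Baraglia's theorem is thus the case $p=2$ of a statement which holds at every prime. For quasipositive knots we get an error term which does not grow under connected sums.

\begin{corollary}\label{cor:qp}
Let $X,\s,\rho$ be as in Theorem \ref{thm:braid}. Let $K$ be a connected sum of any number of knots, each the closure of a quasipositive braid on at most $n$ strands. Then every connected surface $\Sigma\subset X_0$ bounding $K$ satisfies
\[
2g(\Sigma)\ge[\Sigma]^2+|\langle[\Sigma],c_1(\s)\rangle|+2g_4(K)-2\rho n.
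\]
\end{corollary}

\begin{example}
For coprime integers $1<u<v$, the torus knot $T_{u,v}$ satisfies
\[
\frac{(u-1)(v-1)}{2}-\rho u\le g_H(T_{u,v},X)\le\frac{(u-1)(v-1)}{2}.
\]
So if $b_+(X)>1$ and some $BF(X,\s)$ is non-zero, then $g_H(T_{u,v},X)/g_4(T_{u,v})\to1$ as $v\to\infty$, uniformly in $u$. For the elliptic surface $E(3)$, which has $b_+=5$, we can take $p=3$ and get $\rho\le1$.
\end{example}

The next result extends the estimate for symplectic manifolds in \cite{bar} to all values of $b_+>1$.

\begin{theorem}
Let $X$ be a closed, simply connected symplectic $4$-manifold with $b_+(X)>1$ and canonical class $K_X$. Let $p$ be the least prime not dividing $(b_+(X)-1)/2$. If $a$ is the class of a connected symplectic surface and $K$ is as in Corollary \ref{cor:qp}, then
\[
-(p-2)n\le g_4(K,X,a)-\frac{a^2+\langle a,K_X\rangle}{2}-g_4(K)\le1.
\]
\end{theorem}
\begin{proof}
By \cite{tau} there is a spin$^c$-structure with $c_1(\s)=K_X$ and $SW(X,\s)=\pm1$, so the lower bound follows from Corollary \ref{cor:qp} and Theorem \ref{thm:braid} (2). For the upper bound, tube the symplectic surface to a surface of genus $g_4(K)$ near $\partial X_0$ and use the adjunction formula.
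\end{proof}

\begin{remark}
The bound of Corollary \ref{cor:stable} has no topological counterpart. The positive untwisted Whitehead double $K$ of $T_{2,3}$ has $\tau(K)=g_4(K)=1$ \cite{liv}, so $g_H(mK,X)=m+O(1)$. By Freedman's theorem, $mK$ is topologically slice.
\end{remark}

We do not prove that (\ref{equ:os}) holds without an error term, and the constant in Theorem \ref{thm:main} is not claimed to be uniform over the whole concordance group.

The proof in \cite{bar} takes a connected sum with a $K3$ surface, which annihilates most Bauer--Furuta invariants. We take connected sums with negative definite knot traces instead, chosen so that their relative invariants have left inverses up to an integer factor. One family of traces turns the knots of $G$ into sums of copies of a single torus knot. A second family removes the genus of $\Sigma$. In the end a torus knot bounds a disc, and the Floer homology of the boundary of a neighbourhood of this disc forces a multiple of $BF(X,\s)$ to have large depth. A Steenrod operation bounds the depth from above.

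\subsection{Remark on orientations and coefficients}

All manifolds are smooth and oriented. Surfaces are compact, oriented and properly embedded, and induce the given orientation on their boundary. We write $-K$ for the reversed mirror of $K$ and $g(K)$ for the Seifert genus. Knot Floer complexes, the invariants $\tau$ and $V_s$ and correction terms are taken over $\Q$. The groups $HF^+$ are taken over $\Z$.

\subsection{Structure of the paper}

Section \ref{sec:torus} compares an arbitrary knot with a large torus knot (Lemma \ref{lem:compare}). Section \ref{sec:bf} bounds the depth and studies the relative Bauer--Furuta invariants of knot traces (Proposition \ref{prop:trace}). In Section \ref{sec:adj} we show how to trade genus for a trace summand (Lemma \ref{lem:trade}) and deduce the results stated above.

\section{Torus knots}\label{sec:torus}

Let $CFK^\infty(J)$ be the knot Floer complex of a knot $J$, with its two filtrations $(i,j)$ \cite{os2,ras}. Its homology in degree $0$ is $\Q$, and connected sums correspond to tensor products. For $s\in\Z$, the invariant $V_s(J)$ is the least $v\ge0$ such that the degree $0$ homology is generated by a cycle in the region $\{i\le v,\ j\le s+v\}$. It vanishes for $s\ge g(J)$.

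Let $T=T_{n,nq+1}$ and $g=g(T)$. The semigroup $\Gamma$ generated by $n$ and $nq+1$ begins $0,n,2n,\dots,qn$. The complex $CFK^\infty(T)$ is the staircase determined by $\Gamma$, and $V_s(T)$ is the number of elements of $\Gamma$ less than $g-s$ \cite{os3,bl}. In particular, for every integer $r\ge0$,
\begin{equation}\label{equ:vs}
g-s>rn\quad\Longrightarrow\quad V_s(T)\ge r+1.
\end{equation}
For $n\ge2$ the staircase begins with cycles $x_0,\dots,x_q$ of degree $0$, each generating the homology, and elements $y_1,\dots,y_q$ of degree $1$ with $\partial y_r=x_{r-1}-x_r$. Their filtration levels are
\[
x_r\colon\ (r,\ g-r(n-1)),\qquad y_r\colon\ (r,\ g-(r-1)(n-1)).
\]

Comparing a knot with large torus knots is a device which goes back to Rudolph \cite{rud}, see also \cite{liv,fll}. We need the following Floer theoretic form of it.

\begin{lemma}\label{lem:compare}
Let $K$ be a knot. For all sufficiently large $n$ and $q$, the torus knot $T=T_{n,nq+1}$ satisfies $V_{g(T)-\tau(K)}(T\#{-K})=0$.
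\end{lemma}
\begin{proof}
Put $\tau=\tau(K)$ and $C=CFK^\infty(-K)$. Fix a homogeneous bifiltered basis of $C$. Only finitely many basis elements have degree $0$ or $-1$. Choose $M\ge\max(1,|\tau|)$ such that all of them have $|i|,|j|\le M$, and suppose that $q\ge M$ and $n-1\ge2M$.

Take a cycle in $\{i\le0\}$ generating $H_0(C)$. Its image in the quotient complex $\{i=0\}$ generates $\widehat{HF}(S^3)$. As $\tau(-K)=-\tau$, this image is homologous to a cycle with $j\le-\tau$. After subtracting a boundary we therefore have a generating cycle
\[
z=z_0+z_1+\dots+z_q,
\]
where $z_r$ is a combination of basis elements with $i=-r$, and $z_0$ lies in $\{j\le-\tau\}$. Set $z_{\ge r}=z_r+\dots+z_q$. In $CFK^\infty(T)\otimes C$ the cycle
\[
x_0\otimes z-\partial\sum_{r=1}^q y_r\otimes z_{\ge r}
=\sum_{r=0}^q x_r\otimes z_r+\sum_{r=1}^q y_r\otimes\partial z_{\ge r}
\]
generates the degree $0$ homology. Every term on the right lies in $\{i\le0\}$. The terms $x_0\otimes z_0$ and $y_1\otimes\partial z_{\ge1}=-y_1\otimes\partial z_0$ have $j\le g-\tau$ by the choice of $z_0$. All other terms have $j\le g-(n-1)+M\le g-\tau$.
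\end{proof}

We also record two standard cobordisms. For $\beta\in B_n$ put $\theta(\beta)=w(\beta)-n+1$. If $\beta$ is quasipositive and $\hat\beta$ is a knot, then $\theta(\beta)=2g_4(\hat\beta)$ \cite{rud}.

\begin{lemma}\label{lem:bands}
Let $\beta_1,\dots,\beta_m\in B_n$. Suppose either that $m=1$ and $L=\hat\beta_1$, or that every $\hat\beta_\nu$ is a knot and $L=\hat\beta_1\#\cdots\#\hat\beta_m$. Then for some $q\ge1$ there is a connected cobordism in $S^3\times[0,1]$ from $L$ to $T=T_{n,nq+1}$ with Euler characteristic $\sum_\nu\theta(\beta_\nu)-2g(T)$.
\end{lemma}
\begin{proof}
Draw $\beta=\beta_1\cdots\beta_m$ vertically, with the closing arcs nested on one side. In each of the $m-1$ gaps between consecutive factors, join the innermost strand to its closing arc by a band, then the next strand, and so on for $n-1$ strands. The resulting link meets a sphere through each gap in two points, and it is $L$. So $L$ and $\hat\beta$ are related by $(m-1)(n-1)=\theta(\beta)-\sum_\nu\theta(\beta_\nu)$ oriented bands.

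Inserting a positive generator into a braid word is an oriented band move which raises $\theta$ by $1$. By such insertions we can cancel the negative letters of $\beta$ and then reach $(\sigma_1\cdots\sigma_{n-1})^{nq+1}$, which has $\theta=2g(T)$. The cobordism consists of bands only and ends in a knot, so it is connected.
\end{proof}

\section{Bauer--Furuta invariants}\label{sec:bf}

Let $\TT$ be the circle group. We work with $\TT$-equivariant maps, stabilised by the representations $\R$ and $\CC$, and write $\{A,B\}$ for the group of stable maps. For any stable map $\varphi$ with domain $S^{k\CC}$, let $\rho(\varphi)$ be the supremum of the $j\ge0$ such that $\varphi$ extends over $S^{(k+j)\CC}$. Note that $\rho(\psi\circ\varphi)\ge\rho(\varphi)$.

The argument for part (2) below is of the same kind as the divisibility theorem of Bauer and Furuta \cite{bf} and the dimension bounds of \cite{kkny}.

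\begin{proposition}\label{prop:depth}
Let $X$ be closed with $b_1(X)=0$ and $b_+(X)>1$. Let $\mu$ be a positive integer and $\varphi=\mu\, BF(X,\s)$.
\begin{itemize}
\item[(1)] $\rho(\varphi)=0$ if and only if $\varphi$ is non-equivariantly non-zero.
\item[(2)] If a prime $p$ does not divide $\mu\, SW(X,\s)(b_+(X)-1)/2$, then $\rho(\varphi)\le p-2$.
\item[(3)] If $\varphi\neq0$, then $\rho(\varphi)$ is finite.
\end{itemize}
\end{proposition}
\begin{proof}
Part (1) follows from the cofibre sequence $\TT_+\to S^0\to S^{\CC}$.

Put $b=b_+(X)$. By \cite[Proposition 3.4]{bf} there is an isomorphism of $\{S^{k\CC},S^b\}$ with the stable cohomotopy group $\pi^{b-1}(\CP^{k-1})$. It is the connecting map of $S(\CC^k)_+\to S^0\to S^{k\CC}$, so it commutes with restriction to smaller $k$. Thus $\rho(\varphi)\ge j$ means that $\varphi$ extends from $\CP^{k-1}$ to $\CP^{k+j-1}$.

In (2) we have $SW(X,\s)\neq0$, so $b=2r+1$ and $k-1\ge r$. The Hurewicz image of $\varphi$ is $\pm\mu\,SW(X,\s)x^r$, where $x$ is the hyperplane class \cite[Proposition 3.3]{bf}. The Hurewicz image of an extension to $\CP^{k+j-1}$ is given by the same formula. Being pulled back from a sphere, its mod $p$ reduction is annihilated by the Steenrod operation $P^1$ (or $Sq^2$ if $p=2$). Now $P^1x^r=rx^{r+p-1}$ and $p$ does not divide $\mu\,SW(X,\s)r$. Hence $r+p-1>k+j-1\ge r+j$, so $j\le p-2$.

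For (3), fix a prime $p$ and let $\hat\pi^*$ denote cohomotopy with values in the $p$-complete sphere. Its values on finite complexes are compact groups, so no $\lim^1$ terms occur in what follows. The Segal conjecture \cite{car} implies that $\hat\pi^{b-1}(B\Z/p^i)=0$ for all $i$, because $b-1>0$. The map $B\Z/p^\infty\to\CP^\infty$ is an isomorphism on mod $p$ homology, so $\lim_N\hat\pi^{b-1}(\CP^N)=\hat\pi^{b-1}(\CP^\infty)=0$. If $\varphi$ extends to every $\CP^N$, then by compactness its image in $\hat\pi^{b-1}(\CP^{k-1})$ comes from this inverse limit and so vanishes. This holds for every $p$ and $\pi^{b-1}(\CP^{k-1})$ is finitely generated, so $\varphi=0$.
\end{proof}

We now pass to manifolds with boundary, and omit spin$^c$-structures from the notation. Let $W$ be a compact, connected spin$^c$ $4$-manifold with $b_1(W)=0$ whose boundary is a possibly empty union of rational homology spheres. Put $k(W)=(c_1^2-\sigma(W))/8$. Manolescu \cite{man1} defined a relative invariant
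\[
\Psi(W)\colon S^{k(W)\CC}\to S^{b_+(W)}\wedge SWF(\partial W),
\]
where $SWF(\partial W)$ is the smash product of the Floer spectra of the boundary components. For closed $W$ it is $BF(W)$. We use the following facts.

\begin{itemize}
\item[(F1)] The gluing theorem along rational homology spheres \cite{b2,man2,kls}. It gives $\Psi(W\#W')=\Psi(W)\wedge\Psi(W')$. If $Q$ is a submanifold of the interior of $W$ bounded by a rational homology sphere, it shows that $\Psi(W)$ is a suspension of $\Psi(Q)$ followed by another stable map. Hence $\rho(\Psi(W))\ge\rho(\Psi(Q))$.
\item[(F2)] If $b_+(W)=0$, then $\Psi(W)$ is a homotopy equivalence on $\TT$-fixed points \cite{man1}.
\item[(F3)] For a spin$^c$ rational homology sphere $Y$, there is an isomorphism of graded $\Z[U]$-modules $\widetilde H^{\TT}_*(SWF(Y);\Z)\cong HF^+_*(Y)$ \cite{lm,klt}. The absolute gradings agree by \cite{cg,hr,ram}. It suffices to know this with mod $2$ coefficients, as the groups are bounded below.
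\end{itemize}

Let $\lambda$ be a positive integer. We call a manifold $P$ as above {\em $\lambda$-split} if it is simply connected and negative definite, and there is a stable map $r\colon SWF(\partial P)\to S^{k(P)\CC}$ with $r\circ\Psi(P)=\lambda\cdot{\rm id}$. For example, $\overline{\CP^2}$ with $c_1^2=-1$ is $1$-split. By (F1), the connected sum of a $\lambda$-split and a $\lambda'$-split manifold is $\lambda\lambda'$-split. If $X$ is closed and $P$ is $\lambda$-split, then $({\rm id}\wedge r)\circ\Psi(X\#P)$ is a suspension of $\lambda\,BF(X)$, so
\begin{equation}\label{equ:split}
\rho(\lambda\,BF(X))\ge\rho(\Psi(X\#P)).
\end{equation}

Given a knot $J$ and integers $s$ and $N>0$, let $P(J,s,N)$ be the result of attaching a $2$-handle to $B^4$ along $-J$ with framing $-N$. After removing a smaller ball from $B^4$, the core of the handle extends to a disc $\Delta_J$ whose boundary is the knot $J$ in the new boundary sphere. We give $P(J,s,N)$ the spin$^c$-structure with $\langle[\Delta_J],c_1\rangle=N-2s$, so that
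\begin{equation}\label{equ:core}
[\Delta_J]^2+\langle[\Delta_J],c_1\rangle=-2s.
\end{equation}

\begin{proposition}\label{prop:trace}
Fix $J$ and $s$. For all sufficiently large $N$, the manifold $P=P(J,s,N)$ has the following properties:
\begin{itemize}
\item[(1)] If $V_s(J)=0$, then $P$ is $\lambda$-split for some $\lambda$.
\item[(2)] If $s\ge g(J)$, then $P$ is $1$-split.
\item[(3)] If $J$ is a positive torus knot or the unknot, then $\rho(\Psi(P))\ge V_s(J)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $k=k(P)$ and $Y=\partial P=-S^3_N(J)$. By the large surgery formula \cite{os2,ras}, the correction term of $Y$ in the induced spin$^c$-structure is
\[
d(Y)=2k+2V_s(J).
\]
In cases (2) and (3), $HF^+(Y)$ in this spin$^c$-structure is a single tower $\Z[U,U^{-1}]/U\Z[U]$, with lowest degree $d(Y)$. In (2) this follows from the same formula, and in (3) from the fact that large surgeries on $J$ are $L$-spaces \cite{os3}.

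After suspension, $\Psi(P)$ is represented by a map $f\colon S^E\to A$. Here $E=\R^m\oplus\CC^l$ with $m\ge2$, and $A$ is a finite, simply connected $\TT$-complex on which $\TT$ acts freely away from $A^{\TT}$. Put $D=m+2l$. By (F3),
\[
\widetilde H^{\TT}_{D+i}(A;\Z)\cong HF^+_{2k+i}(Y).
\]
By (F2), $f$ restricts to a homotopy equivalence $S^m\to A^{\TT}$. Let $r_0\colon A^{\TT}\to S^m\subset S^E$ be a homotopy inverse. Then $\widetilde H^*_{\TT}(A^{\TT})$ is freely generated over $\Z[U]$ by a class $\xi$ of degree $m$, and $r_0$ pulls the Thom class of $S^E$ back to $U^l\xi$. The free cells $\TT\times D^i$ of $S^E$ have $i<D$, so an equivariant self-map of $S^E$ is determined up to homotopy by its degree on $S^m$. To show that $P$ is $\lambda$-split, it is therefore enough to extend $\lambda r_0$ stably over $A$.

(1) The obstruction to extending $r_0$ is its coboundary $\delta r_0\in\{A/A^{\TT},\Sigma S^E\}$. Pulling back the Thom class gives an isomorphism
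\[
\{A/A^{\TT},\Sigma S^E\}\otimes\Q\cong H^{D+1}_{\TT}(A,A^{\TT};\Q).
\]
Indeed, for a single free cell this is the finiteness of the positive stable stems, and the general case follows by induction on cells. The isomorphism sends $\delta r_0$ to $\delta(U^l\xi)$. Since $d(Y)=2k$, there is a class in $\widetilde H^D_{\TT}(A;\Q)$ which is not $U$-torsion. By the localisation theorem it restricts to a non-zero multiple of $U^l\xi$. So $\delta(U^l\xi)=0$, and $\delta r_0$ has finite order $\lambda$.

(2) Now $\widetilde H^*_{\TT}(A;\Z)$ is a free $\Z[U]$-module on one generator of degree $D$. Restriction to $A^{\TT}$ is an isomorphism in high degrees, so it sends this generator to $\pm U^l\xi$. Hence $H^i_{\TT}(A,A^{\TT})$ vanishes for $i\ge D$, with integer and so with arbitrary coefficients. The obstructions to extending $r_0$ lie in the groups $H^{i+1}_{\TT}(A,A^{\TT};\pi_i(S^E))$ with $i\ge D$, so they all vanish.

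(3) Let $j=V_s(J)$. The reduced Borel homology of $A$ vanishes in degrees below $D+2j$. By the Gysin sequence so does the reduced ordinary homology, and hence $A$ is $(D+2j-1)$-connected. The sphere $S^{E\oplus\CC^j}$ is obtained from $S^E$ by attaching free cells $\TT\times D^{i}$ with $i\le D+2j-1$. So $f$ extends over it.
\end{proof}

\section{Adjunction inequalities}\label{sec:adj}

Let $W$ be a compact spin$^c$ $4$-manifold, possibly with boundary, and let $W_0$ be the complement of an open ball in its interior. We consider surfaces $\Sigma\subset W_0$ with boundary on the new boundary sphere. Such a surface has a class in $H_2(W;\Z)$, and we set
\[
e(\Sigma)=\chi(\Sigma)-1+[\Sigma]^2+\langle[\Sigma],c_1\rangle.
\]
If $\Sigma$ bounds a knot, then $e(\Sigma)$ is even. Surfaces $\Sigma\subset W_0$ and $\Sigma'\subset W'_0$ bounding knots $K$ and $K'$ have a boundary sum in $(W\#W')_0$. It bounds $K\#K'$ and has $e=e(\Sigma)+e(\Sigma')$. When we blow up a point of $\Sigma$ and pass to the proper transform, we always extend the spin$^c$-structure by the one on $\overline{\CP^2}$ with $c_1^2=-1$ for which $e(\Sigma)$ is unchanged.

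\begin{lemma}\label{lem:trade}
Let $W$ be simply connected and let $\Sigma\subset W_0$ be a connected surface bounding a knot $K$. Then there is a $1$-split manifold $P$ and a disc $\Delta\subset(W\#P)_0$ bounding $K$, with $e(\Delta)=e(\Sigma)$.
\end{lemma}
\begin{proof}
Let $h=g(\Sigma)$. Choose disjoint once-punctured tori $F_1,\dots,F_h$ in the interior of $\Sigma$, and curves $\alpha_i,\gamma_i\subset F_i$ meeting transversally in one point. Identify the normal disc bundle over $F_i$ with $F_i\times D^2$, where $D^2\subset\CC$. Since $W$ is simply connected, the curves bound immersed discs in $W_0$ which near their boundaries are $\alpha_i\times[0,1]$ and $\gamma_i\times[-1,0]$. We may assume that the interiors of these $2h$ discs meet themselves, each other and $\Sigma$ only in transverse double points.

Blow up all of these points. Ignoring the orientations of the two sheets, each double point is modelled on the coordinate axes in $\CC^2$, so the proper transforms of the sheets are disjoint. Call the blown-up manifold $W'$ and keep the name $\Sigma$ for the proper transform. At most one sheet at each point belongs to $\Sigma$, so $e(\Sigma)$ is unchanged, and $W'$ is the sum of $W$ with a $1$-split manifold. The discs are now embedded, with interiors disjoint from each other and from $\Sigma$. We will need no information about their framings.

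Shrink the normal discs and let $B_i$ be the union of $F_i\times D^2$ with thin neighbourhoods of the two discs attached to it. The manifold $F_i\times D^2$ is a ball with two $1$-handles, and these are cancelled by the $2$-handles attached along $\alpha_i\times\{1\}$ and $\gamma_i\times\{-1\}$. Thus $B_i$ is a $4$-ball with $B_i\cap\Sigma=F_i$. The knot $\partial F_i\subset\partial B_i$ bounds the genus one surface
\[
\big(\partial F_i\times[0,\sqrt{-1}]\big)\cup\big(F_i\times\{\sqrt{-1}\}\big)\subset\partial B_i.
\]
Remove the balls $B_i$ from $W'_0$, together with neighbourhoods of disjoint arcs in $\Sigma$ joining them to $K$. What remains is another copy of $W'_0$. In it $\Sigma$ has become a disc $\Delta'$ with the same homology class, so $e(\Delta')=e(\Sigma)+2h$. The boundary of $\Delta'$ is $K\#J$, where $J$ is a sum of $h$ knots of Seifert genus at most one.

As $g(-J)\le h$, Proposition \ref{prop:trace} (2) shows that $P(-J,h,N)$ is $1$-split for large $N$. By (\ref{equ:core}), the boundary sum of $\Delta'$ and $\Delta_{-J}$ is a disc with $e=e(\Sigma)$. Its boundary $K\#J\#{-J}$ is concordant to $K$, and attaching a concordance gives $\Delta$.
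\end{proof}

\begin{theorem}\label{thm:key}
Let $X$ be a closed, simply connected $4$-manifold with spin$^c$-structure $\s$ and let $P$ be $\mu$-split. Let $\beta_1,\dots,\beta_m\in B_n$ and $L$ be as in Lemma \ref{lem:bands}. Then every connected surface $\Sigma\subset(X\#P)_0$ bounding $L$ satisfies
\[
e(\Sigma)+\sum_{\nu=1}^m\theta(\beta_\nu)\le2n\,\rho(\mu\,BF(X,\s)).
\]
\end{theorem}
\begin{proof}
Write $\rho=\rho(\mu\,BF(X,\s))$, which we may assume is finite. Attach to $\Sigma$ the cobordism of Lemma \ref{lem:bands}. We get a connected surface $\Sigma'$ bounding $T=T_{n,nq+1}$. Define $s$ by $e(\Sigma')=-2s$. Then
\[
e(\Sigma)+\sum_\nu\theta(\beta_\nu)=e(\Sigma')+2g(T)=2(g(T)-s),
\]
so we must show that $g(T)-s\le n\rho$.

By Lemma \ref{lem:trade} there is a $\mu$-split manifold $P'$ and a disc $\Delta\subset(X\#P')_0$ bounding $T$ with $e(\Delta)=-2s$. After blowing up points of $\Delta$, we can assume that $N=-[\Delta]^2$ is as large as we please. This changes neither $T$ nor $s$, and $P'$ remains $\mu$-split. The union of the deleted ball with a tubular neighbourhood of $\Delta$ is a copy of the spin$^c$ manifold $P(T,s,N)$ in the interior of $X\#P'$. Combining (\ref{equ:split}), (F1) and Proposition \ref{prop:trace} (3), we find
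\[
\rho\ge\rho(\Psi(X\#P'))\ge\rho(\Psi(P(T,s,N)))\ge V_s(T).
\]
By (\ref{equ:vs}), this forces $g(T)-s\le n\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid} and Corollary \ref{cor:qp}:]
Apply Theorem \ref{thm:key} with $P=S^4$, both to $\s$ and to its conjugate. The Bauer--Furuta invariants of the two correspond under complex conjugation, so they have the same depth. The case $m=1$ is the inequality of Theorem \ref{thm:braid}, and statements (1)--(3) are Proposition \ref{prop:depth} with $\mu=1$.

For the corollary, stabilise the quasipositive braids positively until each has exactly $n$ strands. Then $\sum_\nu\theta(\beta_\nu)=2\sum_\nu g_4(\hat\beta_\nu)\ge2g_4(K)$, and Theorem \ref{thm:key} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}:]
Choose knots $K_1,\dots,K_t$ such that every element of $G$ is a non-empty sum of their classes, with repetitions allowed. By Lemma \ref{lem:compare} there is a single torus knot $T=T_{n,nq+1}$ such that
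\[
V_{s_i}(J_i)=0\quad\text{for all } i,\qquad\text{where } J_i=T\#{-K_i},\quad s_i=g(T)-\tau(K_i).
\]
By Proposition \ref{prop:trace} (1), we can fix $N$ so that $P_i=P(J_i,s_i,N)$ is $\lambda_i$-split for some $\lambda_i$. Set $\lambda=\lambda_1\cdots\lambda_t$. The integers $n$ and $\lambda$ have been chosen in terms of $G$ alone.

Now let $X,\s,p,K,\Sigma$ be as in the statement. Conjugation changes the Seiberg--Witten invariant only by a sign, so we may assume $\langle[\Sigma],c_1(\s)\rangle\ge0$. After attaching a concordance we may also assume $K=K_{i_1}\#\cdots\#K_{i_m}$. The manifold $P=P_{i_1}\#\cdots\#P_{i_m}$ is $\mu$-split, where $\mu=\lambda_{i_1}\cdots\lambda_{i_m}$. Although $\mu$ may grow with $m$, it is never divisible by $p$. So Proposition \ref{prop:depth} (2) gives $\rho(\mu\,BF(X,\s))\le p-2$.

Form the boundary sum of $\Sigma$ with the discs $\Delta_{J_{i_1}},\dots,\Delta_{J_{i_m}}$. Its boundary is concordant to $mT$. Attaching a concordance gives a connected surface $\Sigma'\subset(X\#P)_0$ bounding $mT$. By (\ref{equ:core}) and the additivity of $\tau$,
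\[
e(\Sigma')=e(\Sigma)-2\sum_{\nu=1}^m s_{i_\nu}=e(\Sigma)-2m\,g(T)+2\tau(K).
\]
The knot $T$ is the closure of an $n$-braid with $\theta=2g(T)$. Hence Theorem \ref{thm:key} gives
\[
e(\Sigma)+2\tau(K)=e(\Sigma')+2m\,g(T)\le2(p-2)n.
\]
Since $e(\Sigma)=-2g(\Sigma)+[\Sigma]^2+|\langle[\Sigma],c_1(\s)\rangle|$, the theorem follows.
\end{proof}

\begin{remark}
We close with some observations on the hypotheses and the error terms.
\begin{itemize}
\item Simple connectivity of $X$ is needed only to find the immersed discs in Lemma \ref{lem:trade}. So Theorem \ref{thm:main} holds for any closed $X$ with $b_1(X)=0$ and $b_+(X)>1$, provided that $\pi_1(\Sigma)\to\pi_1(X)$ is trivial. In particular it always applies to discs.
\item The traces in Lemma \ref{lem:trade} depend on $\Sigma$ in an uncontrolled way, but they are $1$-split. The traces which may fail to be $1$-split come from the finite list $P_1,\dots,P_t$. This is why one prime serves for all of $G$.
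\item The coefficient $2\rho+1$ in Theorem \ref{thm:braid} is optimal as a function of the depth. Let $X=\#^j\overline{\CP^2}$, with $c_1(\s)$ equal to three times the sum of the exceptional classes. Then $BF(X,\s)$ is the inclusion $S^{-j\CC}\to S^0$, which has depth $j$. The torus link $T_{n,jn}$ bounds $n$ disjoint discs with total square $-jn^2$ and $|\langle[\Sigma],c_1(\s)\rangle|=3jn$. Joining them by $n-1$ positive bands gives a disc for which equality holds.
\item An extension of $BF(X,\s)$ over a larger sphere behaves formally like the invariant of a basic class of positive dimension. Such classes do not exist on closed manifolds with $b_+>1$, by the simple type theorem of He, Li and Wang \cite{hlw}. Our extensions come from manifolds with boundary, so that theorem does not apply to them, and we have not used it.
\end{itemize}
\end{remark}

\end{document}
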